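\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\type}[2]{\langle #1 \times #2 \rangle}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}

\title{Stars, Fillers, and Polygons Whose Edges Are Crossed Equally Often}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed polygon has type $\type{n}{k}$ if it has $n$ edges, each of which crosses exactly $k$ others.
This forces $nk$ to be even and $n \geq k+3$.
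Fomin asked which types occur, and conjectured that parity is the only obstruction when $n \geq 2k+4$.
We prove that parity is the only obstruction as soon as $n \geq k+C$, for an absolute constant $C$.
This range is optimal up to the value of $C$.
If $k$ is even and $n$ is large, then $n \geq k+8$ suffices.
\end{abstract}

\section{Introduction}

The self-intersections of a closed polygon can be counted in total, or edge by edge.

The total count is a classical subject.
A polygon with $n$ edges has at most $n(n-3)/2$ crossings if $n$ is odd,
and at most $n(n-4)/2+1$ crossings if $n$ is even, and both bounds are attained~\cite{furry,steinitz}.

Much less is known when the crossings must be shared equally between the edges.
Following Fomin~\cite{fomin}, we say that a polygon has \emph{type} $\type{n}{k}$
if it has $n$ edges and each of them crosses exactly $k$ others.
Such a polygon has $nk/2$ crossings, and no edge crosses its two neighbours.
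Hence $nk$ is even and $n \geq k+3$.
These conditions are not sufficient.
The above bound rules out $k = n-3$ when $n$ is even,
and computer-assisted arguments rule out the types $\type{8}{3}$ and $\type{9}{4}$ (see~\cite[\S 12.1]{fomin}).

Fomin asks for a description of all the types that occur~\cite[\S 12.5]{fomin}.
As first steps, he conjectures that every type with $nk$ even and $n \geq 2k+4$ occurs~\cite[\S 12.4]{fomin},
and asks whether $\type{(2k+2)}{k}$ occurs for all $k \geq 4$~\cite[\S 12.3]{fomin}.
The bound $2k+4$ is a natural one.
Two polygons with the same $k$ can be glued at a vertex, but each of them has at least $k+3$ edges,
so gluing says nothing about polygons in which every edge crosses most of the others.

In that dense range, the obvious candidates are the regular stars.
Joining every $d$-th vertex of a regular $n$-gon gives $n$ edges, each crossed $2d-2$ times.
However, this number is always even, and the star is a single polygon only when $n$ and $d$ are coprime.

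Our main result is that these arithmetic obstacles disappear at a bounded distance from the line $n = k$.

\begin{maintheorem}
There is an absolute constant $C$ such that a polygon of type $\type{n}{k}$ exists whenever $k \geq 0$, $n \geq k+C$ and $nk$ is even.
More precisely, if $n$ is large enough, then such a polygon exists
\begin{enumerate}
\item[(i)] for every even $k \leq n-8$;
\item[(ii)] if $n$ is even, for every odd $k \leq n-110000$;
\item[(iii)] if $n$ is odd, for $k = n-3$ and $k = n-7$, and for $k = n-5$ provided that $3 \nmid n$ or $5 \mid n$.
\end{enumerate}
\end{maintheorem}

Thus, the general problem is solved for each $n$ up to a bounded number of values of $k$,
and for each large odd $n$ up to at most one value.
To our knowledge, no bound of the form $n \geq (1+o(1))k$ was known.
It also follows that Fomin's conjecture, and his question on $\type{(2k+2)}{k}$, have at most finitely many exceptions.
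We do not obtain the complete list of types, and Section~\ref{sub:remaining} records the cases that we leave open.

The proof rests on three tools.
First, any connected Eulerian multigraph drawn with straight edges can be turned into a polygon with the same crossings,
so we are free to use multiple edges and vertices of high degree.
Second, we study polygons circumscribed about a circle.
They are encoded by permutations, and their connectedness is decided by a rotation of a cyclic group.
Third, we overlay a star with a \emph{filler}, a thickened polygon with slightly shorter edges,
which both corrects the number of edges and ties the components of the star together.
No computer calculation is needed.

\section{Drawings, Polygons and Stars}
\label{sec:drawings}

This section fixes our vocabulary. Its content is standard.

\begin{definition}[Drawing and crossings]
A \emph{drawing} is a finite loopless multigraph whose vertices are distinct points of the plane and whose edges are straight segments,
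no vertex lying in the interior of an edge.
Parallel edges are drawn as the same segment.
Two edges \emph{cross} if they meet but have no common endpoint.
A drawing is \emph{$k$-uniform} if each of its edges crosses exactly $k$ edges.
\end{definition}

\begin{definition}[Polygon and type]
A \emph{polygon} is a drawing of a cycle of length at least $3$.
It has \emph{type} $\type{n}{k}$ if it has $n$ edges and is $k$-uniform, and we then say that this type is \emph{feasible}.
Two distinct edges of a polygon \emph{miss} each other if they are disjoint.
\end{definition}

Moving the vertices of a drawing slightly yields a drawing with the same crossing pairs.
Hence, we may always require that no three vertices of a polygon are collinear and that no three of its edges are concurrent.

We often place vertices on a circle, identified with $\RR/m\ZZ$.
If $0 < y-x < m/2$, we write $[x,y]$ both for the arc from $x$ to $y$ and for its chord.
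Two chords cross if and only if their endpoints are distinct and alternate along the circle.

\begin{definition}[Star]
Let $m$ and $d$ be integers with $m > 2d > 0$.
The \emph{star} $\Sigma(m,d)$ is the drawing whose edges are the chords $[x,x+d]$, for $x \in \ZZ/m\ZZ$.
\end{definition}

The chord $[x,x+d]$ crosses the two edges at each of the points $x+1,\ldots,x+d-1$, and no other edge.
This gives the following fact.

\begin{lemma}\label{lem:star}
The star $\Sigma(m,d)$ is $(2d-2)$-uniform, and the vertex sets of its components are the residue classes modulo $\gcd(m,d)$.
In particular, $\type{m}{(2d-2)}$ is feasible if $\gcd(m,d) = 1$.
\end{lemma}

\section{Crossing-Preserving Transformations}
\label{sec:transformations}

The next result is a straight-line version of the classical construction of non-crossing Euler tours,
and its proof uses Fleischner's splitting argument~\cite{fleischner}.

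\begin{proposition}\label{pro:euler}
If a $k$-uniform drawing is connected, has $n \geq 3$ edges, and has only vertices of even degree, then $\type{n}{k}$ is feasible.
\end{proposition}

\begin{proof}
If all degrees are equal to $2$, then the drawing is a polygon.
Otherwise, let $v$ be a vertex of degree at least $4$.
We will increase the number of vertices while keeping all the hypotheses, and the result will follow by repeating this step.

After a perturbation, no three vertices are collinear.
List the edges at $v$ in circular order, parallel edges being consecutive.
At most one of the angles between consecutive edges is at least $\pi$.
Hence, there are three consecutive edges $f,g,g'$ such that the angles from $f$ to $g$ and from $g$ to $g'$ both lie in $[0,\pi)$.

Suppose that we detach two edges from $v$ and attach them to a new vertex $v'$.
Since all degrees are even, each component left by deleting $v$ is joined to $v$ by a positive even number of edges.
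So our operation disconnects the multigraph only if the two edges are exactly those joining $v$ to one such component.
This cannot be the case for both $\{f,g\}$ and $\{g,g'\}$; say it is not the case for $\{f,g\}$.

Choose an open sector with apex $v$ and angle less than $\pi$, which meets no edge at $v$ and whose closure contains $f$ and $g$.
If $f$ and $g$ are parallel, a thin sector on either side of them will do.
Place $v'$ in this sector, close to $v$.
By convexity, the two moved edges lie in the sector, except for their far endpoints.
Therefore, they do not cross the edges that remain at $v$.
Their crossings with the other edges are unchanged, because the move is small.
\end{proof}

\begin{corollary}\label{cor:sum}
If $\type{n_1}{k}$ and $\type{n_2}{k}$ are feasible, then so is $\type{(n_1+n_2)}{k}$.
\end{corollary}

\begin{proof}
Place the two polygons in opposite half-planes, so that they meet only at a common vertex of their convex hulls,
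and apply Proposition~\ref{pro:euler}.
\end{proof}

\section{Building Uniform Drawings}
\label{sec:building}

\subsection{From Permutations to Circumscribed Polygons}

An oriented polygon is \emph{left-turning} if it turns strictly to the left at every vertex.
We build such polygons from periodic permutations of $\ZZ$, of the kind that encode juggling patterns~\cite{juggling}.

\begin{proposition}\label{pro:tangent}
Let $m, e \geq 1$ and $t \geq 0$ be integers, and set $d = e+t$.
Assume that $e+2t+2 \leq m$, that $\gcd(m,d) = 1$, and that either $e$ is odd, or $m$ is even and $e \equiv 2 \pmod 4$.
Then there is a left-turning polygon $T(m,e,t)$ of type $\type{2m}{(2d-t-2)}$.

If $e$ is odd, then its edges can be labelled $E_x$, with $x \in \ZZ/2m\ZZ$, so that some rotation maps every $E_x$ to $E_{x+2}$.
\end{proposition}

\begin{proof}
Let $X = 2\ZZ$ if $e$ is odd, and $X = \{0,1\}+4\ZZ$ otherwise.
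In both cases, $X+e = \ZZ \setminus X$ and $X+2m = X$.
For $x \in X$, let $\tau(x)$ be the next element of $X$.
Define a permutation $\sigma$ of $\ZZ$ by
\[\sigma(x) = \tau^t(x)+e \text{ if } x \in X, \qquad \sigma(x) = x+e \text{ if } x \notin X.\]
It exchanges $X$ with its complement and commutes with $x \mapsto x+2m$.
Moreover, $0 < \sigma(x)-x \leq e+2t+1 < m$.

The set $X$ is $2e$-periodic and contains $e$ out of any $2e$ consecutive integers.
Hence, the first-return map of $\sigma$ to $X$ is
\[\sigma^2(x) = \tau^t(x)+2e = \tau^{d}(x).\]
Modulo $2m$, this is the rotation by $d$ of a cyclically ordered set of size $m$.
Since $\gcd(m,d) = 1$, the permutation $\sigma$ induces a single cycle on $\ZZ/2m\ZZ$.

Let $\ell_x$ be the tangent to the unit circle at the angle $\pi x/m$.
Let $E_x$ be the segment of $\ell_x$ bounded by the lines $\ell_{\sigma^{-1}(x)}$ and $\ell_{\sigma(x)}$.
No point lies on three tangents, so these segments form a polygon.
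At each vertex it turns left, by an angle $\pi(\sigma(x)-x)/m < \pi$.
If $e$ is odd, then $\sigma$ commutes with $x \mapsto x+2$, which gives the required rotation.

It remains to count crossings.
If $0 < |y-x| < m$, then $\ell_y$ meets $\ell_x$ at the signed distance $\tan(\pi(y-x)/2m)$ from the point of tangency of $\ell_x$.
This distance increases with $y$.
Consequently, the edges that cross $E_x$ correspond to the integers $y \neq x$ such that
\[\sigma^{-1}(x) < y < \sigma(x) \quad\text{and}\quad \sigma^{-1}(y) < x < \sigma(y).\]
Let $A_x = \{z : z < x < \sigma(z)\}$ and $\nu(x) = |\{z < x : \sigma(z) > \sigma(x)\}|$.
The solutions $y > x$ are the integers $\sigma(z)$ with $z \in A_x$ and $\sigma(z) < \sigma(x)$,
and there are $|A_x|-\nu(x)$ of them.
The solutions $y < x$ are the elements of $A_x$ greater than $\sigma^{-1}(x)$,
and there are $|A_x|-\nu(\sigma^{-1}(x))$ of them.

The integers $z \leq x$ with $\sigma(z) > x$ are the $e$ integers in $(x-e,x]$ and the $t$ largest elements of $X \cap (-\infty,x-e]$.
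Thus $|A_x| = d-1$.
Furthermore, $\nu(x) = 0$ if $x \in X$.
If $x \notin X$, then $\nu(x)$ counts the $t$ largest elements of $X$ below $x$.
Exactly one of $x$ and $\sigma^{-1}(x)$ belongs to $X$, so $E_x$ crosses $2(d-1)-t$ edges.
\end{proof}

\subsection{Modules}

A module describes a thin bundle of edges that can be used in place of a single edge.
Consider a finite multiset of cells $(a,c) \in \ZZ^2$, where $a$ is the \emph{row} and $c$ is the \emph{column}.
We view it as a bipartite multigraph, whose vertices are the non-empty rows and columns and whose edges are the cells.
Two cells $(a,c)$ and $(a',c')$ are said to \emph{cross} if $(a-a')(c-c') > 0$.

\begin{definition}[Module, index and defect]
Such a multiset, with $b \geq 3$ cells, is a \emph{module} of \emph{size} $b$ and \emph{index} $t$ if
\begin{itemize}
\item its multigraph is connected;
\item the first row and the last column contain one cell each, called the \emph{terminal} cells,
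and every other row or column contains an even number of cells;
\item each terminal cell crosses $t+1$ cells, and each other cell crosses $t$ cells.
\end{itemize}
The \emph{defect} of the module is $b-3-t$.
\end{definition}

\begin{figure}[!ht]
\[
\begin{pmatrix}1&0&0\\1&1&0\\0&1&1\end{pmatrix}
\qquad\qquad
\begin{pmatrix}1&0\\3&1\end{pmatrix}
\qquad\qquad
\begin{pmatrix}0&1&0&0\\0&1&1&0\\2&0&1&1\\0&2&0&0\end{pmatrix}
\]
\caption{Modules with $(b,t) = (5,2)$, $(5,0)$ and $(9,2)$, shown as tables of multiplicities}
\label{fig:modules}
\end{figure}

\begin{lemma}\label{lem:modules}
Let $b \geq 3$ be odd.
There are modules of size $b$ with index $b-3$, with index $0$ and, if $b \equiv 1 \pmod 4$, with index $2$.
\end{lemma}

\begin{proof}
The three families are illustrated in Figure~\ref{fig:modules}.
For the index $b-3$, with $b = 2s+1$, take the staircase $(0,0),(1,0),(1,1),\ldots,(s,s-1),(s,s)$.
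Any two non-consecutive cells cross.

For the index $0$, take $(0,0)$, $(1,1)$ and $b-2$ copies of $(1,0)$.
Only the two terminal cells cross.

For the index $2$, with $b = 5+4s$, start from the staircase of size $5$.
For $1 \leq i \leq s$, add two copies of $P_i = (i+1,-i)$ and two copies of $Q_i = (i+2,1-i)$.
The only new crossings are between $P_i$ and $Q_i$, for the same $i$.
The cells $P_1$ and $Q_1$ respectively share a row and a column with the staircase.
Finally, $P_{i+1}$ shares a row with $Q_i$, and $Q_{i+1}$ shares a column with $P_i$, so the multigraph is connected.
\end{proof}

\begin{lemma}\label{lem:concat}
Let $M_1,\ldots,M_\rho$ be modules with the same defect $\delta$ and with sizes $b_1,\ldots,b_\rho$, where $\rho$ is odd.
Then there is a module of size $b = b_1+\cdots+b_\rho$ and defect $\delta$.
\end{lemma}

\begin{proof}
Transpose $M_i$ for every even $i$, and translate the pieces as follows.
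If $i$ is odd, then the rows of $M_{i+1}$ come after those of $M_i$, and its first column is the last column of $M_i$.
If $i$ is even, then the columns of $M_{i+1}$ come after those of $M_i$, and its first row is the last row of $M_i$.

Each shared row or column contains exactly two cells, which were terminal.
Apart from these pairs, any two cells from different pieces cross.
Hence, every cell crosses $b-3-\delta$ cells, except for the cell in the first row and the cell in the last column, which cross one more.
\end{proof}

\begin{corollary}\label{cor:defect}
If $\delta \geq 0$ is a multiple of $4$ and $b \geq (\delta+3)^2$ is odd, then there is a module of size $b$ and defect $\delta$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:modules}, there are modules of defect $\delta$ and sizes $\delta+3$ and $\delta+5$.
Let $\rho$ be the largest odd integer such that $\rho(\delta+3) \leq b$.
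Then $b-\rho(\delta+3)$ is even and is less than $2(\delta+3) \leq 2\rho$.
So $b$ is a sum of $\rho$ terms equal to $\delta+3$ or $\delta+5$, and Lemma~\ref{lem:concat} applies.
\end{proof}

\subsection{From Modules to Polygons}

\begin{proposition}\label{pro:substitution}
Consider a left-turning polygon and, for each of its edges $E$, a module $M_E$ of size $b_E$ and defect $\delta_E$.
Set $n = \sum_E b_E$, and assume that the integer
\[j = \delta_E + \sum_{F \text{ misses } E} b_F\]
does not depend on $E$.
Then $\type{n}{(n-3-j)}$ is feasible.
\end{proposition}

\begin{proof}
For each vertex $v$, let $w_v$ be the sum of the unit direction vectors of the two edges at $v$.
Both edges lie on the left of the oriented line $v+\RR w_v$.
Fix a small $\eta > 0$.
If $E$ goes from $u$ to $v$, and if $M_E$ has first row $a_0$ and last column $c_0$, we draw the cell $(a,c)$ as the segment
\[\text{from } u-(a-a_0)\eta\, w_u \text{ to } v+(c_0-c)\eta\, w_v.\]
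This yields a connected drawing with $n$ edges and with even degrees.
Its crossings are as follows.

Within $M_E$, both endpoints are displaced to the left of $E$.
So two segments cross if and only if one is displaced further at $u$ and the other further at $v$, i.e.\ if and only if the two cells cross.

Let $E$ arrive at $v$ and let $F$ leave $v$.
Take $v+\RR w_v$ as the horizontal axis, with origin $v$.
Seen from $v$, the edges $E$ and $F$ have directions $\alpha$ and $\beta$, where $0 < \beta < \alpha < \pi$.
The segments of $M_E$ leave the axis at non-negative abscissae, in directions close to $\alpha$.
Those of $M_F$ leave it at non-positive abscissae, in directions close to $\beta$.
Hence, every segment of $M_E$ crosses every segment of $M_F$, except for the two terminal segments that meet at $v$.

Finally, if $E$ and $F$ are not adjacent, then all the segments of $M_E$ cross all those of $M_F$, or none do,
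according to whether $E$ crosses or misses $F$.

A terminal segment thus has one extra crossing in its own module, and one crossing fewer with an adjacent module.
So every segment of $M_E$ crosses
\[(b_E-3-\delta_E)+\Big(n-b_E-\sum_{F \text{ misses } E} b_F\Big) = n-3-j\]
segments, and we conclude by Proposition~\ref{pro:euler}.
\end{proof}

\subsection{Stars With a Filler}

We now overlay a star with a polygon whose edges are shorter.
A shorter edge crosses fewer edges of the star, and we repay this loss by replacing it with a module of suitable index.

\begin{definition}[Filler]
Let $m > 2d > 0$, $r \geq 3$ and $h \geq 1$ be integers.
A \emph{filler} of $\Sigma(m,d)$ with $r$ edges and winding number $h$
is an increasing sequence $(J_l)_{l \in \ZZ}$ of non-integer real numbers such that
\begin{itemize}
\item $J_{l+r} = J_l+hm$, and $J_0,\ldots,J_{r-1}$ are distinct modulo $m$;
\item the \emph{depths} $N_l = d-\fl{J_{l+1}}+\fl{J_l}$ are positive;
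\item none of the $r$ arcs $[J_l,J_{l+1}]$ of $\RR/m\ZZ$ contains another one.
\end{itemize}
The filler is \emph{linking} if the integers $\fl{J_l}$ and $\fl{J_l}+1$ together meet every residue class modulo $\gcd(m,d)$.
\end{definition}

Note that each arc $[J_l,J_{l+1}]$ is shorter than $d$, and that $N_0+\cdots+N_{r-1} = rd-hm$.

\begin{proposition}\label{pro:filler}
Consider a linking filler of $\Sigma(m,d)$ with $r$ edges and winding number $h$.
Assume that, for some $b$ and for each $l \in \ZZ/r\ZZ$, there is a module $M_l$ of size $b$ and index $2N_l-2$.
Then $\type{n}{(2K-2)}$ is feasible, where
\[n = m+br \quad\text{and}\quad K = d+bh.\]
\end{proposition}

\begin{proof}
We first count the crossings of the chords $F_l = [J_l,J_{l+1}]$.
Each integer lies in exactly $h$ of the arcs $F_l$, and none of these arcs contains both $x$ and $x+d$.
So each edge of the star crosses $2h$ chords $F_l$.
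Each endpoint of $F_l$ lies in $d$ arcs $[x,x+d]$, and $N_l$ of these contain both endpoints.
So $F_l$ crosses $2d-2N_l$ edges of the star.
Lastly, each endpoint of $F_l$ is interior to $h-1$ arcs of the filler, none of which contains $F_l$.
So $F_l$ crosses $2h-2$ chords of the filler, and is adjacent to two more.

Next, fix a small $\eta > 0$ and replace $F_l$ with $M_l$.
If $M_l$ has first row $a_0$ and last column $c_0$, then its cell $(a,c)$ is drawn as the chord
\[[J_l-(a-a_0)\eta,\ J_{l+1}+(c_0-c)\eta].\]
Two chords of $M_l$ cross if and only if their cells cross.
Every chord of $M_l$ crosses every chord of $M_{l+1}$, except for the two terminal chords that meet at $J_{l+1}$.
All other crossings are inherited from the chords $F_l$.
Consequently, an edge of the star now crosses $(2d-2)+2hb$ edges, while a chord of $M_l$, terminal or not, crosses
\[(2d-2N_l)+2hb+(2N_l-2)\]
edges.
Both numbers are equal to $2K-2$.
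The drawing has $n$ edges and even degrees, and the modules form one connected component.

It remains to attach the star.
Let $x$ be an integer such that the arc $(x,x+1)$ contains some of the points $J_l$.
The first vertex in this arc is the last row of some module $M_l$.
Slide it along the circle until it merges with $x$.
This creates no crossing, and can destroy only crossings between an edge at the moving vertex and an edge at $x$.
There are no such crossings.
Indeed, since $N_l \geq 1$, the edges at the moving vertex end no later than $x+d$,
whereas the edges at $x$ are $[x,x+d]$ and chords that arrive from $[x-d,x)$.
Symmetrically, we merge the last vertex in $(x,x+1)$, which is the first column of a module, with $x+1$.

We do this for every such $x$.
Since the filler is linking, Lemma~\ref{lem:star} shows that the resulting drawing is connected,
and we conclude by Proposition~\ref{pro:euler}.
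\end{proof}

For instance, the star $\Sigma(30,12)$ is $22$-uniform but has six components.
The star $\Sigma(15,7)$ has the filler $J_l = 5l+\frac12$, with $r = 3$, $h = 1$ and all depths equal to $2$.
Using three staircases of size $5$, we obtain a polygon of type $\type{30}{22}$.

\section{Realising Types}
\label{sec:realising}

Throughout this section, ``$n$ large'' means that $n$ exceeds an absolute constant.

\subsection{Two Introductory Ranges}

\begin{proposition}\label{pro:few}
If $n$ is large, $nk$ is even and $k \leq n^{1/3}$, then $\type{n}{k}$ is feasible.
\end{proposition}

\begin{proof}
If $k$ is even, set $d = k/2+1$.
By Lemma~\ref{lem:star}, the types $\type{(2d+1)}{k}$ and $\type{(3d+1)}{k}$ are feasible.
The integers $2d+1$ and $3d+1$ are coprime, so every integer from $6d^2$ on is a sum of copies of them.
We conclude by Corollary~\ref{cor:sum}.

If $k$ is odd, choose $t \in \{1,3\}$ such that $d = (k+t+2)/2$ is even.
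Then $e = d-t$ is odd and positive, and Proposition~\ref{pro:tangent} applies to $m = 2d+1$ and to $m = 3d+1$.
We conclude in the same way, since $n$ is even and $n/2 \geq 6d^2$.
\end{proof}

\begin{proposition}\label{pro:middle}
If $n$ is large and even, and $n^{1/3} \leq k \leq n-n^{1/3}$, then $\type{n}{k}$ is feasible.
\end{proposition}

\begin{proof}
Set $m = n/2$.
We look for an integer $d$, coprime to $m$, such that
\[\frac{k+2}{2} \leq d \leq \min\Big\{k+1,\frac{m+k}{3}\Big\}
\quad\text{and}\quad
d \equiv \begin{cases} k \pmod 4 & \text{if $m$ is even and $k$ is odd,}\\ k+1 \pmod 4 & \text{otherwise.}\end{cases}\]
The integers $e = k+2-d$ and $t = 2d-k-2$ will then satisfy the hypotheses of Proposition~\ref{pro:tangent},
and $T(m,e,t)$ will have type $\type{n}{k}$.

The above interval has length $\min\{k/2,(n-k-6)/6\}$, so it contains $L \geq n^{1/3}/30$ integers of the required class.
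If $m$ is even, they are all odd.
Let $m'$ be the odd part of $m$, and let $\omega$ be its number of distinct prime factors.
By inclusion and exclusion, at least
\[L\,\frac{\varphi(m')}{m'}-2^{\omega} \geq 2^{-\omega}L-2^{\omega}\]
of our $L$ integers are coprime to $m'$, where $\varphi$ is Euler's function.
Now $2^\omega$ is at most the number of divisors of $n$, which is $n^{o(1)}$~\cite[Theorem~315]{hw}.
Hence, a suitable $d$ exists when $n$ is large.
\end{proof}

\subsection{The General Case}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that a polygon of type $\type{n}{k}$ exists whenever $k \geq 0$, $n \geq k+C$ and $nk$ is even.
More precisely, if $n$ is large enough, then such a polygon exists
\begin{enumerate}
\item[(i)] for every even $k \leq n-8$;
\item[(ii)] if $n$ is even, for every odd $k \leq n-110000$;
\item[(iii)] if $n$ is odd, for $k = n-3$ and $k = n-7$, and for $k = n-5$ provided that $3 \nmid n$ or $5 \mid n$.
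\end{enumerate}
\end{theorem}

The first assertion follows from (i) and (ii), by choosing $C \geq 110000$ so that every $n \geq C$ is large.
We prove (i) in Steps~1 to~3, then (ii) in Step~4, and (iii) in Step~5.

\subsubsection{Proof of Theorem~\ref{thm:main} -- Step 1: From Fractions to Fillers}

Let $k \leq n-8$ be even.
Set $K = k/2+1$ and $W = n-2K$, so that $W \geq 6$.
By Proposition~\ref{pro:few}, we may assume that $K \geq 7$.
Consider the interval
\[I = \Big[\frac{K-2}{n},\frac{K-1}{n}\Big] \subseteq \Big(0,\frac12\Big).\]

\begin{lemma}\label{lem:fraction}
If $I$ contains an irreducible fraction $h/r$ such that $5r < n$ and $5(r-2h) < W$, then $\type{n}{k}$ is feasible.
\end{lemma}

\begin{proof}
Set $m = n-5r$ and $d = K-5h$.
Then $m > 0$, $m-2d = W-5(r-2h) > 0$ and $r \geq 3$.
Moreover, $rd-hm = rK-hn$ lies in $[r,2r]$, i.e.
\[d-2 \leq hm/r \leq d-1.\]
In particular, $d > 0$.
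Let $J_0$ be irrational, and set $J_l = J_0+lhm/r$.
The points $J_0,\ldots,J_{r-1}$ are distinct modulo $m$, and the arcs $[J_l,J_{l+1}]$ all have the same length.
So this is a filler, and its depths belong to $\{1,2\}$.

Modulo $\gcd(m,d)$, the integer $\fl{J_l}$ decreases by $N_l \in \{1,2\}$ at each step.
Over $r$ steps it decreases by $rd-hm$, which is a positive multiple of $\gcd(m,d)$.
Thus, it never skips two consecutive residues, and the filler is linking.
By Lemma~\ref{lem:modules}, there are modules of size $5$ and indices $0$ and $2$.
Hence, Proposition~\ref{pro:filler} applies with $b = 5$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main} -- Step 2: Finding the Fraction}

Observe that $I$ has endpoints $\frac12-\frac{W+4}{2n}$ and $\frac12-\frac{W+2}{2n}$.

First, assume that $W \leq 20$.
Since $n$ is large, there is an odd integer $r$ between $n/(W+4)$ and $n/(W+2)$.
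With $h = (r-1)/2$, the fraction $h/r$ is irreducible and lies in $I$.
We also have $5r < n$ and $5(r-2h) = 5 < W$, so Lemma~\ref{lem:fraction} applies.

Now, assume that $W \geq 21$, and let $h/r$ be a fraction in $I$ with the least possible denominator.
Its two neighbours in the Farey series of order $r$ are fractions $p/q$ and $p'/q'$ of $[0,\frac12]$,
with $q+q' = r$ and $|pq'-p'q| = 1$~\cite[Chapter~III]{hw}.
We name them so that $q \leq q'$.
By minimality of $r$, they lie outside $I$, one on each side.

Write the distance from $p/q$ to the farther endpoint of $I$ as $D/(qn)$.
Then $D$ is an integer, and $D > q$ because $I$ has length $1/n$.
This distance is less than $|p/q-p'/q'| = 1/(qq')$, so $q' < n/D$.
It follows that $q^2 < n$, and therefore that
\[r < n/D+\sqrt{n}.\]

If $D \geq 6$, then $5r < n$.
In addition, since $h/r \in I$, $n$ is large and $W/(W+4) \geq 21/25 > 5/6$, we have
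\[5(r-2h) \leq \frac{5r(W+4)}{n} < \Big(\frac56+\frac{5}{\sqrt n}\Big)(W+4) < W.\]
So Lemma~\ref{lem:fraction} applies again.

We are left with the case $q < D \leq 5$.
The fractions $0/1$ and $1/2$ would give $D = K-1$ and $D = W+4$, which are too large.
Thus $p = 1$ and $q \in \{3,4\}$.
Set $c = qK-n$.
We have $D = 2q-c$ if $1/q$ lies above $I$, and $D = c-q$ if it lies below $I$.
Consequently,
\[(q,c) \in \{(3,1),(3,2),(3,7),(3,8),(4,3),(4,9)\}.\]

\subsubsection{Proof of Theorem~\ref{thm:main} -- Step 3: The Exceptional Lines}

In these six cases, $k = 2n/q+O(1)$.
If $n$ is even, then Proposition~\ref{pro:middle} applies, and if $\gcd(n,K) = 1$, then Lemma~\ref{lem:star} applies.
Otherwise, $\gcd(n,K)$ is an odd divisor of $c$ greater than $1$, and three cases remain.

In each of them, we choose $b$, $r$, $h$ and depths $N_l$, which are $r$-periodic.
We then set $m = n-br$, $d = K-bh$, $J_0 = \frac12$ and $J_{l+1} = J_l+d-N_l$.
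We will have $\sum_{l=0}^{r-1} N_l = rd-hm$, so that $J_{l+r} = J_l+hm$.
We will also have $m = qd+O(1)$ with $d$ large, so that $m > 2d$ and $(J_l)$ is increasing.
Finally, we will have $\gcd(m,d) = 1$, so that any filler is linking.
The modules of size $b$ and index $2N_l-2$ needed in Proposition~\ref{pro:filler} are always provided by Lemma~\ref{lem:modules}.

\medskip
\noindent$\rhd$ If $3K-n = 7$ and $7 \mid n$, take $b = 9$, $r = 3$, $h = 1$ and the depths $4,2,1$.
Then $3d-m = 7$ and $7 \nmid m$, so $\gcd(m,d) = 1$.
The three arcs are consecutive, so they form a filler.

\medskip
\noindent$\rhd$ If $4K-n = 9$ and $3 \mid n$, take $b = 13$, $r = 4$, $h = 1$ and the depths $6,1,1,1$.
Then $4d-m = 9$ and $3 \nmid m$, and we conclude as above.

\medskip
\noindent$\rhd$ If $4K-n = 3$, take $b = 13$.
Let $h$ be the least integer such that $h \geq K/21$ and $h \equiv K-1 \pmod{10}$, and let $r = 4h+1$.
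Then $d = 8K/21+O(1)$ is odd and $4d-m = 16$, so $\gcd(m,d) = 1$.
Furthermore,
\[rd-hm = K+3h = 6r-5u, \quad\text{where } u = (21h+6-K)/5\]
is an integer between $1$ and $43$.
For $0 \leq l < r$, let $N_l = 1$ if $l \in \{0,4,\ldots,4(u-1)\}$, and $N_l = 6$ otherwise.
These depths have the required sum, and any four consecutive ones add up to $19$ or $24$.
Hence, for every $l$,
\[J_{l+4}-m = J_l+16-(N_l+\cdots+N_{l+3}) < J_l.\]
So the two sequences $P_a = J_{4a}-am$ and $P'_a = J_{4a+1}-am$ are strictly decreasing.
They satisfy $P_{a+r} = P_a-m$ and $P'_{a+r} = P'_a-m$, because $4h-r = -1$.
Since $r$ is odd, the intervals $[P_a,P'_a]$, for $a \in \ZZ$, are exactly the lifts to $\RR$ of our $r$ arcs.
Their left endpoints are distinct and none of them contains another one, so we have a filler.

\medskip
This proves (i).

\subsubsection{Proof of Theorem~\ref{thm:main} -- Step 4: Odd Crossing Numbers}

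Let $n$ be even and $k \leq n-110000$ be odd.
By Propositions~\ref{pro:few} and~\ref{pro:middle}, we may assume that the even integer $j = n-3-k$ is at most $n^{1/3}$.
We will substitute modules into a circumscribed polygon in which every edge misses only a few others.

Let $m \equiv 1 \pmod{30}$ be a large integer, to be chosen below.
By Proposition~\ref{pro:tangent}, each edge of $T(m,m-4,1)$ misses exactly $6$ edges,
and each edge of $T(m,m-8,3)$ misses exactly $12$ edges.
Let $\mu \in \{6,12\}$ be congruent to $j$ modulo $4$, and let $T$ be the corresponding polygon.
Its edges are labelled $E_x$, with $x \in \ZZ/2m\ZZ$.

By rotational symmetry, $E_x$ misses $E_{x+2i}$ if and only if it misses $E_{x-2i}$.
Since $m$ is odd, $E_x$ therefore misses an even number of edges whose label has the parity of $x$.
Since $\mu$ is even too, we deduce that
\begin{equation}\label{eq:even}
\text{every edge of $T$ misses an even number of edges with an even label.}
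\end{equation}

Let $\beta$ be the odd integer such that $6\mu \leq j-\mu\beta < 8\mu$.
Then $\beta > j/12-8 > 95^2$.
Let $\varepsilon \in \{0,1\}$ be such that $n \equiv 2+2\varepsilon \pmod 4$.
We now choose $m$ as the largest integer congruent to $1$ modulo $30$ such that $m(2\beta+2\varepsilon) \leq n$.
Since $m$ and $\beta$ are odd, we can write
\[n = m(2\beta+2\varepsilon)+4u\]
for some integer $u \geq 0$.
As $2\beta+2 \leq j \leq n^{1/3}$, we have $m \geq n^{2/3}-30$ and $u \leq 8n^{1/3} \leq 2m$.

Choose a set $U$ of $u$ labels, and define
\[b_x = \beta+2\varepsilon \cdot \mathbf{1}_{x \text{ is even}}+4 \cdot \mathbf{1}_{x \in U}
\quad\text{and}\quad
\delta_x = j-\sum_{E_y \text{ misses } E_x} b_y.\]
The integers $b_x$ are odd, and their sum is $n$.
The sum that defines $\delta_x$ lies between $\mu\beta$ and $\mu\beta+6\mu$, so $0 \leq \delta_x < 8\mu \leq 96$.
By~\eqref{eq:even}, we also have $\delta_x \equiv j-\mu\beta \equiv 0 \pmod 4$.
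Hence $b_x \geq 95^2 \geq (\delta_x+3)^2$, and Corollary~\ref{cor:defect} provides a module of size $b_x$ and defect $\delta_x$.
Proposition~\ref{pro:substitution} now shows that $\type{n}{k}$ is feasible, which proves (ii).

\subsubsection{Proof of Theorem~\ref{thm:main} -- Step 5: The Top Values for Odd $n$}

Let $n$ be large and odd.
The star $\Sigma(n,(n-1)/2)$ has type $\type{n}{(n-3)}$.
If $3 \nmid n$, then $\Sigma(n,(n-3)/2)$ is connected, and has type $\type{n}{(n-5)}$.

For the other cases, we apply Proposition~\ref{pro:substitution} to a triangle.
It suffices to find three modules with the same defect $n-3-k$, whose sizes add up to $n$.
For $k = n-7$, we write $n$ as a sum of three odd integers that are at least $49$, and use Corollary~\ref{cor:defect}.
For $k = n-5$ and $5 \mid n$, we write $n$ as a sum of three positive odd multiples of $5$,
and apply Lemma~\ref{lem:concat} to copies of the module of size $5$ and index $0$.
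This proves (iii), and completes the proof of Theorem~\ref{thm:main}.

\subsection{Remaining Cases and Questions}
\label{sub:remaining}

If $n \geq 2k+2$, then $n \geq k+C$ unless both $k < C$ and $n < 2C$.
This justifies the consequence announced in the introduction.

\begin{corollary}
Only finitely many types $\type{n}{k}$ with $nk$ even and $n \geq 2k+2$ are not feasible.
\end{corollary}

We have not computed how large $n$ must be in Theorem~\ref{thm:main}, so we say nothing about any particular small type.
For large $n$, Lemma~\ref{lem:star} also settles $k = n-4$ when $n \equiv 0 \pmod 4$, and $k = n-6$ when $n \equiv 2 \pmod 4$.
The types that we do not classify for large $n$ are therefore the following:
\begin{itemize}
\item $k = n-5$, when $n$ is odd, $3 \mid n$ and $5 \nmid n$;
\item $k = n-4$ when $n \equiv 2 \pmod 4$, and $k = n-6$ when $n \equiv 0 \pmod 4$;
\item $k$ odd with $n-110000 < k \leq n-5$, when $n$ is even.
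\end{itemize}
The constant $110000$ comes from the crude choices made in Step~4, and we have not tried to reduce it.
On the other hand, the type $\type{9}{4}$ shows that $C \geq 6$.
That type belongs to the first family above, which is the only gap left for large odd $n$.

\begin{question}
Is $\type{n}{(n-5)}$ feasible for all large odd $n$?
What is the least admissible value of $C$?
\end{question}

\end{document}
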